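# A short proof of the thirteen-pattern theorem for Schubert polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hatam, Johnson, Liu and Macaulay proved that a permutation has a certain factorization if and only if it avoids thirteen patterns, and that its Schubert polynomial is then a determinant of elementary symmetric polynomials. We give a short proof of the whole theorem. The factorization is read directly from the permutation. The determinant comes from two observations in the coinvariant ring: the Schubert class of a 1324-avoiding separable permutation is a signed monomial, and the normal form of any monomial is a signed determinant. The proof also gives the matrix in closed form.

## 1. Introduction

We write $w=w_1\cdots w_n\in S_n$ and multiply by $(uv)_i=u_{v_i}$. An *inversion* is a pair of positions $(i,j)$ with $i<j$ and $w_i>w_j$, and $\ell(w)$ is the number of inversions. The Schubert polynomials are defined by $\mathfrak S_{n\cdots 21}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ and
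$$\mathfrak S_{ws_i}=\partial_i\mathfrak S_w\quad\text{if } w_i>w_{i+1},\qquad\text{where } s_i=(i\ \ i+1),\quad \partial_if=\frac{f-s_if}{x_i-x_{i+1}}.$$
Let $e^{(c)}_k$ be the $k$th elementary symmetric polynomial in $x_1,\dots,x_c$. It equals $1$ for $k=0$, and it vanishes unless $0\le k\le c$.

A polynomial has a *proper lattice path representation* if it equals
$$\det\Big(e^{(c_j)}_{c_j+b_j-a_i}\Big)_{i,j}\tag{1}$$
for some integers $a_i,b_j$ and distinct integers $c_j\ge0$. In [HJLM] this is phrased as a signed count of nonintersecting paths from the points $(a_i,0)$ to the points $(b_j,c_j)$. That count is (1) by the Lindström–Gessel–Viennot lemma. The nonzero terms of such a determinant are, up to sign, the standard elementary monomials used in [FGP] to construct quantum Schubert polynomials.

**Main Theorem** (Hatam–Johnson–Liu–Macaulay [HJLM, Theorem 4.13]). *For $w\in S_n$ the following are equivalent.*

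(i) *$w=uv$, where $u\in S_n$ avoids $1324$, $2413$, $3142$, the permutation $v\in S_n$ avoids $132$, $312$, and $\ell(w)=\ell(u)-\ell(v)$.*

(ii) *$w$ avoids the eleven patterns*
$$\begin{gathered}
5\underline{2413},\quad \underline{2}5\underline{413},\quad 5\underline{3142},\quad \underline{3}5\underline{142},\quad \underline{31}5\underline{42},\quad 5\underline{1324},\quad \underline{1}5\underline{324},\\
4\underline{13}6\underline{25},\quad 4\underline{132}6\underline{5},\quad \underline{1}4\underline{3}6\underline{25},\quad \underline{1}4\underline{32}6\underline{5},
\end{gathered}\tag{2}$$
*and the two patterns*
$$143652,\qquad 146352.\tag{3}$$

*When these conditions hold, $\mathfrak S_w$ has a proper lattice path representation.*

The underlining is for use in Lemma 2.

**Previous work.** Such determinants were found for Schur polynomials by Kirillov [K] and Winkel [Wi], and for 213-avoiding permutations by Postnikov and Stanley [PS, Corollary 17.12]. More recent work on standard elementary monomials, by Woodruff [Wo] and Rodriguez [R], quotes the determinantal formula from [HJLM]. I know of no proof of the Main Theorem other than the original one.

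### What is new

We prove the Main Theorem in an explicit form. A *record* of $w$ is an entry larger than all earlier entries. For a set $Q$ of records, let $w^Q$ be obtained from $w$ by moving the entries of $Q$ to the front, in decreasing order. Call $Q$ *good* if $w^Q$ avoids $1324$, $2413$ and $3142$.

The *stretch* of an entry $y$ consists of $y$ and the entries that follow it, up to but not including the next smaller entry. If there is no such entry, the stretch continues to the end of $w$. Put
$$Q(w)=\{y:\text{ every entry in the stretch of $y$ is a record}\}.$$

**Theorem A.** *If $w$ has a good set, then $w$ avoids (2) and (3). If $w$ avoids (2) and (3), then $Q(w)$ is good.*

**Theorem B.** *Let $Q$ be a good set for $w$, and let $J=\{j: w_j\notin Q\}$. For $j\in J$ put*
$$m_j=\min(w_1,\dots,w_j),\qquad r_j=\#\{i\in J:\ i<j,\ m_i<w_j<w_i\},\qquad b_j=m_j-1+r_j,$$
*and let $r=\sum_{j\in J}r_j$. Then*
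$$\mathfrak S_w=(-1)^r\det\Big(e^{(j-1)}_{b_j+j-w_i}\Big)_{i,j\in J}.\tag{4}$$

The new contributions are the proof, the rule for $Q(w)$, and the closed formula (4). In [HJLM] both the good set and the matrix are constructed recursively. Section 5 compares the two proofs and credits the steps they share. No result of [HJLM] is assumed.

### Classical facts used

Write $\equiv$ for congruence in $\mathbb Z[x_1,\dots,x_n]$ modulo the ideal $I=(e^{(n)}_1,\dots,e^{(n)}_n)$. Call a polynomial *reduced* if it has degree at most $n-i$ in $x_i$ for every $i$. For (F1)–(F3), see [Ma, Chapters IV and V].

**(F1)** Congruent reduced polynomials are equal. For $u\in S_n$, the polynomial $\mathfrak S_u$ is reduced.

**(F2)** If $u$ avoids $132$, then $\mathfrak S_u=\prod_{(i,j)}x_i$, where the product is over the inversions of $u$.

**(F3)** (Monk's rule [Mo].) For $u\in S_n$ and $1\le j\le n$,
$$x_j\mathfrak S_u\equiv\sum_{k>j}\mathfrak S_{u\,(j\,k)}-\sum_{i<j}\mathfrak S_{u\,(i\,j)},$$
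summed over the transpositions in $S_n$ that raise the length by one. Swapping two entries raises the length by one exactly when they are in increasing order and no entry lies between them in both position and value.

**(F4)** [BBL] A permutation of size at least $2$ that avoids $2413$ and $3142$ is a direct sum or a skew sum of two nonempty permutations. The direct sum $\alpha\oplus\beta$ is a copy of $\alpha$ followed by a copy of $\beta$ on larger values. In the skew sum, the copy of $\beta$ is on smaller values.

## 2. The patterns

**Lemma 1.** *Condition (i) holds if and only if $w$ has a good set.*

*Proof.* A permutation $v$ avoids $132$ and $312$ exactly when no entry lies in value between two earlier entries. Equivalently, $v$ is a shuffle of $k,k-1,\dots,1$ with $k+1,\dots,n$ for some $0\le k\le n$. Let $T$ be the set of positions of $1,\dots,k$ in $v$. Every set of positions arises in this way.

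Then $u=wv^{-1}$ is obtained from $w$ by moving the entries in positions $T$ to the front, in reverse order. The entries in positions $i<j$ change their relative order exactly when $j\in T$, and these pairs $(i,j)$ are the inversions of $v$. So $\ell(u)=\ell(w)+\ell(v)$ if and only if $w_i<w_j$ for all these pairs. This says that $Q=\{w_j:j\in T\}$ consists of records, and in that case $u=w^Q$. ∎

Call an occurrence of $1324$, $2413$ or $3142$ in $w$ *rigid* if none of its last three entries is a record of $w$. For $2413$ and $3142$, this just says that the largest entry is not a record. For $1324$, it says that neither of the two largest entries is a record.

**Lemma 2.** *$w$ has a rigid occurrence if and only if it contains a pattern in (2).*

*Proof.* The underlined entries in (2) form rigid occurrences.

Conversely, a rigid $2413$ or $3142$ has a still larger entry somewhere before its largest entry. Including that entry gives one of the first five patterns.

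Now take a rigid $1324$, say $acbd$. If an entry larger than $d$ precedes $c$, we get $51324$ or $15324$. Otherwise some $c'$ with $c<c'<d$ precedes $c$, and some $d'>d$ stands between $c$ and $d$. The entry $c'$ is before or after $a$, and $d'$ is before or after $b$. These choices give the last four patterns. ∎

**Proof of Theorem A.** Suppose $Q$ is good. A rigid occurrence would survive in $w^Q$, since only its first entry can be moved to the front. So $w$ avoids (2).

Suppose $w$ contains a pattern in (3), and name the six entries by their ranks. The entries $2,3,5$ are not records. If $4\notin Q$, then $w^Q$ contains $1435$, an occurrence of $1324$. If $4\in Q$, then $w^Q$ contains $4152$, an occurrence of $3142$. Both are impossible, so $w$ avoids (3).

Conversely, suppose $w$ avoids (2) and (3), and let $Q=Q(w)$. By Lemma 2, $w$ has no rigid occurrence. For each entry $y\notin Q$, choose a non-record $y^*$ in the stretch of $y$. By the definition of a stretch:

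> $(*)$ $y^*\ge y$, and $y^*$ stands weakly to the right of $y$, but before every entry that follows $y$ and is smaller than $y$.

Suppose that entries $a<b<c<d$ form $1324$, $2413$ or $3142$ in $w^Q$. Mark the first ascent with a bar:
$$a\,|\,cbd,\qquad b\,|\,dac,\qquad ca\,|\,db.$$
Since $Q$ is a decreasing prefix of $w^Q$, the entries after the bar are not in $Q$. They therefore have the same order in $w$. An entry before the bar is smaller than the first entry after the bar, and it is either outside $Q$ or a record. In both cases it precedes that entry in $w$ too. So only the pair $ca$ can have the opposite order in $w$, and only if $c\in Q$.

Thus $d\notin Q$, and $w$ contains one of the subsequences listed below. By $(*)$, replacing $d$ with $d^*$ preserves the pattern of this subsequence. We may therefore assume that $d$ is not a record.

* **$bdac$ or $cadb$.** This is a rigid occurrence.

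* **$acbd$ with $c\notin Q$.** By $(*)$, $c^*$ precedes $b$. If $c^*<d$, then $a\,c^*\,b\,d$ is a rigid $1324$. Otherwise $c\,c^*\,b\,d$ is a rigid $2413$.

* **$acdb$ with $c\in Q$.** Since $c$ is a record and $d$ is not, some $z>d$ stands between them. Since $c\in Q$, the non-record $d$ is outside the stretch of $c$, so some $s<c$ also stands between them. If $s<b$, the entries $c,s,z,d,b$ form $31542$ or $35142$. If $s>b$, the entries $a,c,s,z,d,b$ form $143652$ or $146352$.

Each case is a contradiction, so $Q$ is good. ∎

## 3. The determinant

**Lemma 3.** *For any integers $b_1,\dots,b_n\ge0$, the polynomial*
$$D(b)=\det\Big(e^{(j-1)}_{b_j+j-i}\Big)_{i,j=1}^n$$
*is reduced, and $D(b)\equiv\prod_j(-x_j)^{b_j}$.*

*Proof.* The variable $x_i$ occurs only in the last $n-i$ columns, with degree at most one in each. So $D(b)$ is reduced.

Now work over $R=\mathbb Z[x_1,\dots,x_n]/I$. Put $P_j=(t+x_1)\cdots(t+x_j)\in R[t]$, so that $P_0=1$ and $P_n=t^n$. Column $j$ lists the coordinates of $t^{b_j}P_{j-1}$ in the basis $1,t,\dots,t^{n-1}$ of $R[t]/(t^n)$. Since $P_j$ is monic of degree $j$, passing to the basis $P_0,\dots,P_{n-1}$ does not change the determinant.

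In this quotient, $tP_{j-1}=-x_jP_{j-1}+P_j$ and $P_n=0$. Hence $t^{b_j}P_{j-1}$ is $(-x_j)^{b_j}P_{j-1}$ plus a combination of $P_j,\dots,P_{n-1}$. The new matrix is triangular, with diagonal entries $(-x_j)^{b_j}$. ∎

Call an inversion $(i,j)$ of $u$ *high* if $u_h<u_j$ for some $h<i$, that is, if it is the "32" of a $132$. Call the other inversions *low*. Define the signed monomial
$$M_u=\prod_{(i,j)\text{ low}}x_i\ \prod_{(i,j)\text{ high}}(-x_j).$$

**Lemma 4.** *If $u\in S_n$ avoids $1324$, $2413$ and $3142$, then $\mathfrak S_u\equiv M_u$.*

*Proof.* By (F4), $u$ is a skew sum of one or more blocks, each of which is a single entry or a direct sum of two nonempty permutations. Since $u$ avoids $1324$, every block has the form $\alpha\oplus\beta$, where $\alpha$ is nonempty and avoids $132$, and $\beta$ is possibly empty and avoids $213$.

We prove the congruence for all skew sums of such blocks, by induction on $\ell(u)$. Any occurrence of $132$ lies within one block, so the high inversions are exactly the inversions inside the parts $\beta$. If there are none, then $u$ avoids $132$ and (F2) applies.

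Otherwise choose a block in which $\beta$ has an inversion. As long as $\beta$ begins with its smallest entry, transfer that entry to $\alpha$, which still avoids $132$. The entries of $u$ in $\beta$ now read
$$z\,U\,y\,V,$$
where $U,V$ are possibly empty words and $y$ is the first entry smaller than $z$. All entries of $U$ exceed $z$. All entries of $V$ are less than $z$, since $\beta$ avoids $213$.

Let $u'$ be obtained by swapping $y$ and $z$, so that $\ell(u')=\ell(u)-1$. The new word $y\,U\,z\,V$ avoids $213$. Indeed, an occurrence starting at $y$ would lie in $yV$, and since $U>z>V$, any other occurrence would lie in $U$ or in $V$. So $u'$ is again a skew sum of blocks of the required form.

Let $j$ be the position of $z$ in $u'$. The swap lowers the number of high inversions ending at $j$ from $|U|+1$ to $|U|$. It preserves the number ending at each other position, and it preserves the low inversions. Hence $M_u=-x_jM_{u'}$.

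In $u'$, no entry after $z$ is larger than $z$. The smaller entries before $z$ are $y$ and the entries of $\alpha$. Moreover, $y$ lies between each entry of $\alpha$ and $z$, in both position and value. So Monk's rule has a single term: $x_j\mathfrak S_{u'}\equiv-\mathfrak S_u$. By induction, $\mathfrak S_u\equiv-x_jM_{u'}=M_u$. ∎

**Proof of Theorem B.** Let $\Delta(w,Q)$ be the right side of (4). We use induction on the sum of the positions of the entries of $Q$.

*The case $Q=\varnothing$.* Here Lemma 4 applies to $w$. There are $m_j-1$ low inversions starting at $j$, one for each value below $m_j$. There are $r_j$ high inversions ending at $j$. Thus $M_w=(-1)^r\prod_jx_j^{b_j}$ and $\sum_jb_j=\ell(w)$. The matrix in (4) is that of Lemma 3 with its rows permuted by $w$. Therefore
$$\Delta(w,\varnothing)=(-1)^{r+\ell(w)}D(b)\equiv M_w\equiv\mathfrak S_w.$$
Both ends are reduced, so they are equal by (F1).

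Now let $Q\ne\varnothing$, and let $w_p$ be its leftmost entry.

*The case $p=1$.* Put $Q'=Q\setminus\{w_1\}$. Then $w^{Q'}=w^Q$, so $Q'$ is good. Adding $1$ to $J$ changes none of the existing numbers $r_j$, because $m_1=w_1$. It gives $r_1=0$ and $b_1=w_1-1$. The matrix gains a first row and a first column, and that column is $(e^{(0)}_{w_1-w_i})_i=(1,0,\dots,0)^{\mathsf T}$. Hence $\Delta(w,Q)=\Delta(w,Q')=\mathfrak S_w$.

*The case $p>1$.* Put $w'=ws_{p-1}$, which moves $w_p$ one step left past a smaller entry. Then $Q$ consists of records of $w'$, and $(w')^Q=w^Q$. So $Q$ is good for $w'$.

The entries outside $Q$ keep their order and their prefix minima. Each therefore keeps its numbers $r_j$ and $b_j$. So the matrix for $w'$ differs from that for $w$ only in the column of the entry $w_{p-1}$, where each $e^{(p-2)}_k$ becomes
$$e^{(p-1)}_{k+1}=e^{(p-2)}_{k+1}+x_{p-1}e^{(p-2)}_k.$$
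The operator $\partial_{p-1}$ sends this back to $e^{(p-2)}_k$. All other columns are symmetric in $x_{p-1}$ and $x_p$. Expanding along the changed column gives
$$\Delta(w,Q)=\partial_{p-1}\Delta(w',Q)=\partial_{p-1}\mathfrak S_{w'}=\mathfrak S_w.\qquad∎$$

## 4. Proof of the Main Theorem

Lemma 1 and Theorem A show that (i) and (ii) are equivalent. When they hold, $Q(w)$ is good, so Theorem B applies. The determinant in (4) has the form (1), with $a_i=w_i-1$ and the distinct heights $c_j=j-1$. If $r$ is odd, then $|J|\ge2$, and exchanging two rows absorbs the sign. If $J$ is empty, then $w$ is the identity and $\mathfrak S_w=1=e^{(0)}_0$. ∎

**Example.** For $w=4132$ we have $Q(w)=\{4\}$, $J=\{2,3,4\}$, $(b_2,b_3,b_4)=(0,0,1)$ and $r=1$. Formula (4) reads
$$\mathfrak S_{4132}=-\det\begin{pmatrix}e^{(1)}_1&e^{(2)}_2&0\\[2pt]0&1&e^{(3)}_2\\[2pt]1&e^{(2)}_1&e^{(3)}_3\end{pmatrix}=x_1^3x_2+x_1^3x_3.$$

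**Example.** In $w=32157684$, the records $3,5,7,8$ have stretches $3$, $5768$, $7$, $8$. Thus $Q(w)=\{3,7,8\}$, $J=\{2,3,4,6,8\}$ and $(b_j)_{j\in J}=(1,0,0,0,2)$. The endpoints $(b_j,c_j)$ are $(1,1),(0,2),(0,3),(0,5),(2,7)$. These agree with the endpoints built recursively in [HJLM, Examples 4.5 and 4.10].

## 5. Comparison with the original proof

**The patterns.** In [HJLM], the good set is built by a right-to-left recursion in which each decision depends on earlier ones. Its correctness takes three successive lemmas (4.15–4.17), with several extremal choices and nested cases. Here $Q(w)$ is defined so that $(*)$ holds automatically. The verification then reduces to Lemma 2 and three short cases.

**The determinant.** For 1324-avoiding separable permutations, [HJLM] uses:

* product formulas for direct and skew sums, proved with pipe dreams (Proposition 2.4);
* five operations on path representations (Section 3);
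* separate inductions for 132-avoiding and 213-avoiding permutations (Lemmas 4.3 and 4.4);
* a third induction that glues these representations together (Theorem 4.2).

Here that case follows from one triangular matrix (Lemma 3) and one induction with a single-term Monk rule (Lemma 4). The additional inputs are the textbook facts (F1) and (F3).

**Shared ideas.** The strategy of moving records to the front and returning by divided differences is due to [HJLM], as is the use of (F4). Lemma 1 is essentially their Proposition 4.9. The two inductive steps in Theorem B are their lowering argument (Propositions 3.2 and 4.7). The necessity half of Theorem A follows their argument, and the pattern checks in Lemma 2 and in the last case of Theorem A also occur within their Lemmas 4.17 and 4.15. Lemma 3 is elementary and is close in spirit to the treatment of the inverse Schubert–Kostka matrix in [PS, Section 17]. I claim novelty only for its use here.

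## References

[BBL] P. Bose, J. F. Buss and A. Lubiw, *Pattern matching for permutations*, Inform. Process. Lett. 65 (1998), 277–283.

[FGP] S. Fomin, S. Gelfand and A. Postnikov, *Quantum Schubert polynomials*, J. Amer. Math. Soc. 10 (1997), 565–596.

[HJLM] H. Hatam, J. Johnson, R. I. Liu and M. Macaulay, *Determinantal formulas for SEM expansions of Schubert polynomials*, Ann. Comb. 25 (2021); arXiv:2104.04612. Numbering follows the arXiv version.

[K] A. N. Kirillov, *Quantum Schubert polynomials and quantum Schur functions*, arXiv:q-alg/9701005.

[Ma] I. G. Macdonald, *Notes on Schubert Polynomials*, LACIM, Université du Québec à Montréal, 1991.

[Mo] D. Monk, *The geometry of flag manifolds*, Proc. London Math. Soc. (3) 9 (1959), 253–286.

[PS] A. Postnikov and R. P. Stanley, *Chains in the Bruhat order*, J. Algebraic Combin. 29 (2009), 133–174.

[R] C. Rodriguez, *Back stable standard elementary monomials*, arXiv:2609.25445.

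[Wi] R. Winkel, *On the expansion of Schur and Schubert polynomials into standard elementary monomials*, Adv. Math. 136 (1998), 224–250.

[Wo] D. Woodruff, *Single SEM Schubert polynomials*, Electron. J. Combin. 33(1) (2026), P1.61; arXiv:2503.03903.
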